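\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\topic}[1]{\par\medskip\refstepcounter{equation}%
  \noindent(\theequation)~\textit{#1}\ }

\newcommand{\on}{\operatorname}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\dif}{\mathscr{D}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\frM}{\mathfrak{M}}
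\newcommand{\frN}{\mathfrak{N}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\frU}{\mathfrak{U}}
\newcommand{\frZ}{\mathfrak{Z}}
\newcommand{\Bun}{\mathrm{Bun}_G}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\LD}{{}^L G}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\REnd}{\mathbf{R}\mathrm{End}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title{\textbf{A Short Proof of the Geometric Langlands Correspondence
Near Opers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a connected semi-simple complex group and $\Sigma$ a smooth
projective curve of genus at least $2$. Frenkel and Teleman identified the
cohomology of the critically twisted differential operators on $\Bun$ with
the self-extensions of the structure sheaf of opers, as $A_\infty$ algebras.
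This extends the Beilinson--Drinfeld correspondence to the formal
neighborhood of opers. We give a simpler proof. The classical limit is
computed on the moduli space of Higgs bundles, from Koll\'ar's
torsion-freeness theorem and the degree of a polarization. The $A_\infty$
statement is read off from one explicit resolution of the vacuum module.
Neither the strong Macdonald theorem nor Hodge theory on loop groups is used.
\end{abstract}

\section{Introduction}

Beilinson and Drinfeld \cite{bd} showed that the global sections of $\dif^s$,
the sheaf of differential operators on a square root of the canonical bundle
of $\Bun$, are the functions on the space $\Op$ of opers for the dual group
$\LD$. Frenkel and Teleman \cite{ft} found the higher cohomology. They proved
\[
H^\bullet(T^\vee\Bun;\cO)\cong\Omega^\bullet[\bfH],\qquad
H^\bullet(\Bun;\dif^s)\cong\Ext^\bullet_{\Loc}(\cO_\Op;\cO_\Op)
\]
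on each component of $\Bun$, where $\bfH$ is the Hitchin base and $\Loc$ the
stack of flat $\LD$-bundles. They also lifted the second isomorphism to one
of $A_\infty$ algebras, and deduced an equivalence between the categories
generated by $\dif^s$ and by $\cO_\Op$. These are Theorems 4.2, 4.9, 5.1 and
Corollary 5.2 of \cite{ft}. We reprove them as Theorems~\ref{classical},
\ref{quantum}, \ref{ainfty} and Corollary~\ref{categories}.

The original proof rests on three infinite-dimensional computations. The
classical formula uses twisted forms of two theorems of Fishel, Grojnowski
and Teleman \cite{fgt}, on the cohomology of $G[[z]]$ and of the thick flag
variety, and an analysis of the spectral sequence joining them. The
$A_\infty$ statement uses the full $\Ext$ algebra of the vacuum module
\cite{ftlocal}, followed by Koszul duality and an obstruction argument. The
geometric Langlands conjecture has since been proved \cite{glc}, which offers
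another route to the quantum statement, but a far longer one.

The proof below needs none of this. For the classical formula, a count of
weights moves the problem to the moduli space of semistable Higgs bundles.
There, Koll\'ar's theorem says that the cohomology is torsion-free over
$\bC[\bfH]$. The product of Hitchin's degree one classes integrates to the
degree of a polarization, a non-zero \emph{constant}, and this splits off
$\Omega^\bullet[\bfH]$ as a direct summand. The complement has rank zero, so
it vanishes. No singular Hitchin fiber is examined. For the $A_\infty$
statement, we tensor the vacuum module with the de Rham complex of an affine
space and twist the action of the loop algebra. This gives a resolution on
which $\Omega^\bullet[\Op]$ acts strictly, so there are no higher products to
control.

Several ingredients have precedents. The formula $R^ih_*\cO\cong\Omega^i$ for
Lagrangian fibrations of \emph{smooth} symplectic varieties is Matsushita's
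\cite{mat}, and his use of Koll\'ar's work suggested our approach. Schnell's
proof \cite{sch} also combines a splitting with torsion-freeness. Arinkin
\cite{ar} obtained the formula for $\mathrm{SL}(r)$ over the locus of
integral spectral curves. The passage to semistable bundles follows Teleman's
method \cite{te}, which Halpern-Leistner \cite{hl} extended to Higgs bundles
by derived geometry; we give a direct argument. The singular symplectic
geometry of the moduli space is studied in \cite{dffm}, and we include a
short proof of the one consequence we need. Two ideas are kept from
\cite{ft,ftlocal}: Hitchin's classes are lifted by varying the level, and the
derivation attached to a central element can be exponentiated. That classes
coming from Hochschild cohomology are central up to coherent homotopy is a
known principle \cite{bg}; our resolution is an explicit instance of it. What
is new here is the finite-dimensional proof for the whole stack, and the
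resolution of \S\ref{comm}.

\begin{remark}
Like \cite{ft}, we take the degree zero theorem of \cite{bd}, with the
Feigin--Frenkel center \cite{ff}, as known. Our other inputs are Koll\'ar's
theorem and the foundations of Higgs moduli. All are stated in
\S\ref{background}. We do not reprove the local theorem of \cite{ftlocal},
and we keep the standing assumption of \cite{ft} that the genus is at least
$2$.
\end{remark}

\section{Warm-up: two computations from the abelian case}

For $G=\mathrm{GL}(1)$, the Hitchin fibers are Jacobians and the opers form
an affine space inside a smooth variety. The theorem then comes down to the
two computations below. Both will be used again for general $G$.

\topic{Abelian varieties.}\label{abelian}
Let $A$ be an abelian variety of dimension $n$, so that
$\dim H^i(A;\cO)=\binom ni$. Let $c\in H^1(A;\Omega^1)$ be an ample class,
$v_1,\dots,v_n$ a basis of vector fields, and $dw_1,\dots,dw_n$ the dual
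basis of $1$-forms. Put $\xi_i=\iota_{v_i}c\in H^1(A;\cO)$. Then
$c=\sum dw_i\,\xi_i$, and so
\begin{equation}\label{degree}
n!\int_A dw_1\cdots dw_n\;\xi_1\cdots\xi_n=\pm\int_A c^n\ne0 .
\end{equation}

\topic{The de Rham resolution.}\label{derham}
Let $R=\bC[x_1,\dots,x_n]$, and let $X=\on{Spec}R$ be closed in a smooth
variety of dimension $2n$, with normal module $N$. As $X$ is smooth and
affine, its formal neighborhood is $\on{Spf}R[[s_1,\dots,s_n]]$, and the
$\partial/\partial s_i$ can be any given basis of $N$. Let
\[
P^\bullet=\bC[y_1,\dots,y_n]\otimes{\textstyle\bigwedge}^\bullet(dy_1,\dots,dy_n)
\]
be the polynomial de Rham complex, with $s_i$ acting as
$\partial/\partial y_i$. By the Poincar\'e lemma, $R\otimes P^\bullet$ is a
resolution of $\cO_X$. The algebra $R\otimes\bigwedge(dy)$ acts on it by
closed endomorphisms. The terms are acyclic for $\on{Hom}(\cO_X,-)$, and
$\on{Hom}(\cO_X,R\otimes P^\bullet)=R\otimes\bigwedge(dy)$ with zero
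differential. The action is therefore a quasi-isomorphism of differential
graded (dg) algebras
\begin{equation}\label{spectral}
{\textstyle\bigwedge}^\bullet_R N\xrightarrow{\ \sim\ }\REnd(\cO_X).
\end{equation}

\section{The Hitchin system and its quantization}\label{background}

From now on $G$ is connected and semi-simple, $\Sigma$ has genus $g\ge2$ and
canonical bundle $K$, and $\frB$ is one component of $\Bun$. Put
$n=(g-1)\dim G=\dim\frB$. We write $T$ for the tangent complex of $\frB$,
$\cK$ for its canonical bundle, $\Theta=\cK^{-1}$, and $k_0$ for the Killing
form.

\topic{The Hitchin map.}
The stack $\frM=T^\vee\frB$ classifies Higgs bundles $(F,\phi)$, with
$\phi\in H^0(\Sigma;\frg_F\otimes K)$. We use the following facts.
\begin{enumerate}
\item[(H1)] \cite[\S\S1, 2]{bd} The stack $\frM$ has pure dimension $2n$.
The complex $\Sym T$ is a sheaf, the direct image of $\cO_\frM$. Functions on
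open substacks of $\frM$ have a Poisson bracket. The Hitchin map
$\chi:\frM\to\bfH$, to a graded vector space of dimension $n$, is flat.
\item[(H2)] \cite{fa}, \cite[Theorem C]{dffm} The semistable locus has a good
moduli space $q:\frM^{ss}\to M$. In particular, $\mathbf Rq_*\cO=\cO_M$ and
$q$ is universally closed \cite{alp}. The variety $M$ is normal, irreducible
and quasi-projective, and $\chi$ induces a proper map $h:M\to\bfH$. A power
of $\Theta$ descends to an $h$-ample line bundle.
\item[(H3)] \cite{hit,fa,dp} Over a dense open $\bfH^\circ\subset\bfH$, the
map $q$ is a gerbe with finite band and $M^\circ=h^{-1}(\bfH^\circ)$ is
smooth and symplectic. There $h$ is smooth, and its fibers are Lagrangian
torsors over abelian varieties.
\end{enumerate}

Let $\cO\to\mathscr A\to T$ be the Atiyah extension of $\Theta$, and $\vep$
the image of $1$ in $\mathscr A$. The connecting maps of the sequences
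\begin{equation}\label{atiyah}
0\to\Sym^{r-1}T\xrightarrow{\ \vep\ }\Sym^r\!\mathscr A/(\vep^2)
\to\Sym^rT\to0
\end{equation}
give a derivation $\xi:\bC[\bfH]\to H^1(\frM;\cO)$ which lowers weights by
$1$. On $M^\circ$, the class $\xi(a)$ is the contraction of $c_1(\Theta)$
with the Hamiltonian vector field of $a$.

Any non-degenerate invariant form $k$ is obtained by scaling $k_0$ by some
$c_j\ne0$ on each simple factor of $\frg$. The objects $T$, $c_1(\Theta)$ and
$\bfH=\prod\bfH_j$ split along these factors. Scaling the summands of
$c_1(\Theta)$ by the $c_j$ gives a derivation $\xi_k$, with
$\xi_k(a)=c_j\,\xi(a)$ for $a\in\bC[\bfH_j]$.

\topic{Harder--Narasimhan strata.}\label{hn}
For an effective divisor $D$, let $\frN$ be the stack of pairs $(F,\phi)$
with $F\in\frB$ and $\phi\in H^0(\frg_F\otimes K(D))$. A dominant rational
coweight $\tau$ gives an eigenspace decomposition $\frg=\bigoplus\frg_a$, and
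a parabolic subgroup $P$ with $\frp=\frg_{\ge0}$ and Levi factor $L$. Let
$\frN_\tau$ be the stack of such pairs with structure group $P$ whose
associated $L$-pair is semistable of slope $\tau$. The following is standard
\cite{dey}, \cite[\S1]{hl}, \cite[Theorem 1]{fhz}.
\begin{enumerate}
\item[(H4)] The $\frN_\tau$ are locally closed substacks of finite type, and
form a locally finite stratification of $\frN$. The stratum $\frN_0$ is the
semistable locus, and the boundary of $\frN_\tau$ lies in strata with larger
$|\tau|$. On $\frN_\tau$, the filtration of $\frg_F$ by $\tau$-weights is the
Harder--Narasimhan filtration of the adjoint Higgs bundle, the piece of
weight $a$ having slope $a$.
\end{enumerate}
The case $D=0$ stratifies $\frM$, and $\frM_\tau=\frM\cap\frN_\tau$ for every
$D$.

\topic{Koll\'ar's theorem.}\label{kollar}
If $f:Y\to B$ is a projective surjective morphism of irreducible
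quasi-projective varieties, with $Y$ smooth, then all $R^if_*\omega_Y$ are
torsion-free. This is \cite[Theorem 2.1]{ko}, applied to a compactification.
For birational $f$ it gives $R^{>0}f_*\omega_Y=0$.

\topic{Differential operators and localization.}\label{loc}
We refer to \cite[\S\S1, 2, 7]{bd} for this material. The sheaf $\dif^s$ of
differential operators on $\cK^{1/2}$ is filtered by order, with
$\on{gr}\dif^s=\Sym T$. In the derived category of $\dif^s$-modules we have
$\RHom(\dif^s,-)=\mathbf R\Gamma(\frB;-)$, and this defines the product on
$H^\bullet(\frB;\dif^s)$. By the same adjunction for filtered modules, a
class in $H^i(\dif^s_{\le r})$ is a map $\dif^s\to\dif^s[i]$ of order $r$,
which acts on $\on{gr}\dif^s$ through its symbol. So the symbol of a product
is the product of the symbols.

Fix $\sigma\in\Sigma$ with a local coordinate $z$. Let $\cU$ be the completed
enveloping algebra of $\widehat\frg$ at the critical level $-k_0/2$, let
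$\frZ$ be its center, and let $\bV$ be the vacuum module, with vacuum vector
$v_0$. A smooth $\cU$-module $W$ is \emph{Harish-Chandra} if the action of
$\frg[[z]]$ integrates to $G[[z]]$. It then has an associated sheaf
$\underline W$ on $\frB$. The Lie algebra
$\frg_{\rm out}=\Gamma(\Sigma\setminus\sigma;\frg_F)$ acts on $\underline W$,
and the coinvariants form a $\dif^s$-module $\Delta W$.

We have $\Delta\bV=\dif^s$. The higher $\frg_{\rm out}$-homology of
$\underline\bV$ vanishes: the associated graded of the Chevalley complex is
$\Sym T$, which is a sheaf by (H1).

\topic{Opers.}
Fix $K^{1/2}$, and let $\Op\subset\Loc$ be the corresponding component of the
space of opers. Write $R=\bC[\Op]$, a filtered polynomial ring.

\begin{theorem}[\cite{bd}, using \cite{ff}]\label{bdthm}
\begin{enumerate}
\item $\Op$ is a closed Lagrangian in the smooth Deligne--Mumford locus of
$\Loc$. It is a trivial $Z(\LD)$-gerbe over an affine space modeled on
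$\bfH$.
\item There is a canonical filtered isomorphism $H^0(\frB;\dif^s)=R$, and
symbols identify $\on{gr}R$ with $\bC[\bfH]$. The sheaf $\dif^s$ is flat over
$R$.
\item The action of $\frZ$ on $\Delta\bV$ gives a surjection $\frZ\to R$.
\end{enumerate}
\end{theorem}

Sheaves supported on $\Op$ split according to the characters of $Z(\LD)$,
which label the components of $\Bun$. We always work with the character
matching $\frB$. The gerbe is trivial on the formal neighborhood of $\Op$,
and can then be ignored.

Choose generators $x_1,\dots,x_n$ of $R$ whose symbols $\bar x_i$ are
homogeneous linear coordinates on $\bfH$. Filter
$\Omega^\bullet[\Op]=R\otimes\bigwedge(dx)$ by giving $dx_i$ order one less
than $x_i$. Then $\on{gr}\Omega^\bullet[\Op]=\Omega^\bullet[\bfH]$; we absorb
the conventional sign $(-1)^{\deg}$ of \cite{ft} into this identification.
The form dual to $k$ defines a symplectic structure on $\Loc$, which
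identifies $\Omega^1[\Op]$ with the normal module of $\Op$. So
\eqref{spectral} becomes a $k$-dependent quasi-isomorphism
\begin{equation}\label{operext}
\Omega^\bullet[\Op]\xrightarrow{\ \sim\ }\REnd_\Loc(\cO_\Op).
\end{equation}
Here and below, $\Omega^\bullet[\Op]$ has zero differential.

\section{The higher cohomology}

\topic{The classical case.}
We begin with the cohomology of the cotangent stack.

\begin{theorem}\label{classical}
The assignments $a\mapsto\chi^*a$ and $da\mapsto\xi_k(a)$ define an
isomorphism of algebras
\[
\Phi_k:\Omega^\bullet[\bfH]\xrightarrow{\ \sim\ }H^\bullet(T^\vee\frB;\cO).
\]
It respects weights, if $da$ has weight one less than $a$. Rescaling $k$ on a
simple factor rescales the corresponding summand of $\Omega^1[\bfH]$.
\end{theorem}

The proof uses two lemmas. The first is proved at the end of the section.

\begin{lemma}\label{semistable}
The natural maps give isomorphisms
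\[
\bigoplus_rH^\bullet(\frB;\Sym^rT)\cong H^\bullet(\frM;\cO)\cong
H^\bullet(M;\cO),\qquad
\varinjlim_rH^\bullet(\frB;\dif^s_{\le r})\cong H^\bullet(\frB;\dif^s).
\]
\end{lemma}

For the second, let $\pi:Y\to M$ be a projective resolution which is an
isomorphism over the smooth locus, and let $\varpi$ be the symplectic form on
$M^\circ$.

\begin{lemma}\label{canonical}
The form $\varpi^n$ is regular on $Y$, and multiplication by it is an
isomorphism $\cO_M\cong\mathbf R\pi_*\omega_Y$.
\end{lemma}

\begin{proof}
Since $q$ is universally closed, the closure of the preimage of $M^\circ$ in
$Y\times_M\frM^{ss}$ surjects onto $Y$. Let $X$ be a resolution of a smooth
atlas of this closure. Then $X\to Y$ is surjective, and dominant on each
component. The map $X\to T^\vee\frB$ consists of a map $b:X\to\frB$ and a
covector $b^*T\to\cO_X$. Composing the latter with $db$ gives the regular
Liouville $1$-form on $X$, whose differential is the pull-back of $\varpi$.
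So $\varpi^n$ becomes regular on $X$.

Any prime divisor of $Y$ is dominated by a prime divisor of $X$. At a general
point of the latter, the map reads $(u,v,w)\mapsto(t,v)=(u^e,v)$ in analytic
coordinates. A top form with a pole of order $a\ge1$ along $t=0$ pulls back
to a form of order $e-1-ea<0$. Hence $\varpi^n$ has no poles on $Y$.

By (H1) and (H2), $\cO_M=q_*\cO$ is a sheaf of Poisson algebras. So
$\varpi^{-1}$ is regular on the smooth locus of $M$, and $\varpi^n$ has no
zeros there. By normality, $\pi_*\omega_Y=\cO_M\cdot\varpi^n$. The higher
direct images vanish by \S\ref{kollar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
The last two assertions hold by the definition of $\xi_k$, so we may take
$k=k_0$. By the two lemmas,
\[
\mathscr H^i:=H^i(\frM;\cO)=\Gamma\left(\bfH;R^i(h\pi)_*\omega_Y\right).
\]
This $\bC[\bfH]$-module is torsion-free by Koll\'ar's theorem, and has rank
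$\binom ni$ by (H3).

The trace map $R^n(h\pi)_*\omega_Y\to\omega_\bfH=\cO\cdot d\bar x_1\cdots
d\bar x_n$ of Grothendieck duality gives a $\bC[\bfH]$-linear map
$\on{tr}:\mathscr H^n\to\bC[\bfH]$. Over $\bfH^\circ$ it is integration along
the fibers against $\varpi^n$. Put $\xi_i=\xi(\bar x_i)$. On a fiber $A$ over
$\bfH^\circ$, the Hamiltonian vector fields of the $\bar x_i$ form a basis.
If the $dw_i$ are the dual basis, then
$\varpi^n=\pm n!\,d\bar x_1\cdots d\bar x_n\,dw_1\cdots dw_n$ along $A$. By
\eqref{degree}, the value of $\on{tr}(\xi_1\cdots\xi_n)$ at $A$ is a fixed
non-zero multiple of $\int_Ac_1(\Theta)^n$. This intersection number is
positive and independent of $A$. So $\on{tr}(\xi_1\cdots\xi_n)$ is a non-zero
constant on $\bfH$.

For $I\subset\{1,\dots,n\}$, with complement $I'$, let $\xi_I$ be the ordered
product of the corresponding classes. The map
\[
\mathscr H^i\to\Omega^i[\bfH],\qquad
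\beta\mapsto\sum_{|I|=i}
\frac{\on{tr}(\beta\,\xi_{I'})}{\on{tr}(\xi_I\,\xi_{I'})}\,d\bar x_I
\]
is a left inverse to $\Phi_{k_0}$. Its kernel is torsion-free of rank zero,
and therefore vanishes.
\end{proof}

\topic{Quantization.}
Filter $\Ext^\bullet_\Loc(\cO_\Op;\cO_\Op)$ by means of \eqref{operext}. The
filtration does not depend on $k$.

\begin{theorem}\label{quantum}
There is a canonical isomorphism of filtered algebras
\[
\Ext^\bullet_\Loc(\cO_\Op;\cO_\Op)\cong H^\bullet(\frB;\dif^s),
\]
extending Theorem~\ref{bdthm}. If the left side is identified with
$\Omega^\bullet[\Op]$ using $k$, the associated graded map is $\Phi_k$.
\end{theorem}

We find the associated graded algebra here, and the relations in
\S\ref{comm}. Over $\bC[\vep]/(\vep^2)$, let $\cU_\vep$ and $\bV_\vep$ be the
enveloping algebra and vacuum module at level $(-\frac12+\vep)k_0$. The
coinvariants of $\underline\bV_\vep$ form the sheaf $\dif_\vep$ of
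differential operators on $\cK^{1/2}\otimes\Theta^\vep$. There is an exact
sequence of sheaves
\begin{equation}\label{bockstein}
0\to\dif^s\xrightarrow{\ \vep\ }\dif_\vep\to\dif^s\to0,
\end{equation}
whose connecting map we call $\delta:R\to H^1(\frB;\dif^s)$.

\begin{proposition}\label{symbols}
The class $\delta x_i$ has order one less than $x_i$, and symbol $\xi_i$.
Symbols give an isomorphism of algebras
$\on{gr}H^\bullet(\frB;\dif^s)\cong H^\bullet(\frM;\cO)$.
\end{proposition}

\begin{proof}
Filter $\dif_\vep$ by order, counting $\vep$ as an operator of order one. (It
is the Euler vector field on the total space of $\Theta$.) The associated
graded of \eqref{bockstein} is then \eqref{atiyah}, which proves the first
claim.

By Theorem~\ref{classical}, the symbols of the $x_i$ and $\delta x_i$
generate $H^\bullet(\frM;\cO)$. Since symbols multiply, all the maps
$H^i(\dif^s_{\le r})\to H^i(\Sym^rT)$ are onto. So the sequences
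\[
0\to H^i(\dif^s_{\le r-1})\to H^i(\dif^s_{\le r})\to H^i(\Sym^rT)\to0
\]
are exact. Now pass to the limit by Lemma~\ref{semistable}.
\end{proof}

It remains to justify the passage to the semistable locus.

\begin{proof}[Proof of Lemma~\ref{semistable}]
\emph{Step 1: $\cO_\frM$ has no cohomology with supports in $\frM_\tau$, for
$\tau\ne0$.} Choose a divisor $D$ whose degree $d$ exceeds all the weights of
$\tau$ on $\frg$, and put $\frS=\frN_\tau$. Let $\lambda$ be a cocharacter
which is a positive multiple of $\tau$. Call a point of $\frS$ \emph{split}
if it is induced from $L$. Then $\lambda$ acts on it by automorphisms.

We claim that a vector bundle $V$ on $\frS$ is acyclic if its
$\lambda$-weights at all split points are negative. Indeed, conjugation by
$\lambda(t)$ extends to $t=0$ as the projection $P\to L$. Extending the
structure group along these maps gives
$\rho:[\mathbb A^1/\mathbb G_m]\times\frS\to\frS$, which is the identity at
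$t=1$ and lands in split points at $t=0$. So $\rho^*V$ is a graded
$\cO_\frS[t]$-module generated in negative weights, with $t$ of weight $-1$.
It has no invariants, and hence no cohomology. The identity of
$H^\bullet(\frS;V)$ factors through that cohomology, which proves the claim.

For a point $(F,\phi)$ of $\frS$ and a subquotient $\mathfrak a$ of the
$P$-module $\frg$, consider the deformation complex
\[
C(\mathfrak a)=\big[\mathfrak a_F\xrightarrow{\ \on{ad}\phi\ }
\mathfrak a_F\otimes K(D)\big],
\]
of Euler characteristic $-(2g-2+d)\dim\mathfrak a$. By (H4), the Higgs
bundles $(\frg/\frp)_F$, $\frg_F^\vee(-D)$ and $\frp_F^\vee(-D)$ have only
negative slopes, so they have no non-zero sections killed by $\phi$. With
Serre duality, this gives
\[
\bH^0C(\frg/\frp)=0,\qquad \bH^2C(\frg)=\bH^2C(\frp)=0 .
\]
Thus $\frS$ is smooth, $\frN$ is smooth of dimension $(2g-2+d)\dim G$ along
$\frS$, and the normal bundle is $\nu=\bH^1C(\frg/\frp)$. Let $w>0$ be the
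$\lambda$-weight of $\det\frg_{>0}$. At a split point, $\nu$ has negative
weights, and $\det\nu$ has weight $-(2g-2+d)w$.

The substack $\frM\subset\frN$ is the zero locus of the polar part of $\phi$.
This is a section of the bundle $E=H^0(D;\frg_F\otimes K(D)|_D)$, of rank
$d\dim G$. By (H1) the section is regular near $\frS$, so $\cO_\frM$ has a
Koszul resolution by the $\bigwedge^jE^\vee$. At a split point, $E$ is a sum
of $d$ copies of $\frg$ as a representation of $\lambda$. So the weights of
$\bigwedge^jE^\vee$ are at most $dw$. The only non-zero local cohomology
sheaf of $\bigwedge^jE^\vee$ along $\frS$ has an exhaustive increasing
filtration with quotients
\[
{\textstyle\bigwedge}^jE^\vee|_\frS\otimes\det\nu\otimes\Sym^l\nu,
\qquad l\ge0.
\]
Their weights are at most $dw-(2g-2+d)w<0$, so they are acyclic. As $\frS$
has finite type, Step 1 follows.

\emph{Step 2: exhaustion.} (Compare \cite{dg}.) Let $m=\dim G$. For $N\ge g$,
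let $\frU_N\subset\frB$ be the open substack where the Harder--Narasimhan
polygon $p$ of the vector bundle $\frg_F$ satisfies $p(i)\le Ni(m-i)$ for all
$i$. These substacks have finite type and exhaust $\frB$.

We claim that $(F,\phi)$ lies over $\frU_N$ if and only if the polygon of the
adjoint \emph{Higgs} bundle obeys the same bound. One direction is clear,
since that polygon lies below $p$. Conversely, if $p$ violates the bound,
choose the integer $i$ which maximizes $p(i)-Ni(m-i)$. At $i$, the slope of
$p$ drops by at least $2N>2g-2$. The corresponding subbundle $W\subset\frg_F$
has $\on{Hom}(W,(\frg_F/W)\otimes K)=0$. It is therefore $\phi$-invariant,
and the Higgs polygon violates the bound too.

Thus $T^\vee\frU_N$ is a finite union of strata which contains $\frM^{ss}$.
Remove the unstable ones in order of decreasing $|\tau|$. By Step 1 and (H2),
\[
\bigoplus_rH^\bullet(\frU_N;\Sym^rT)=H^\bullet(T^\vee\frU_N;\cO)
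=H^\bullet(\frM^{ss};\cO)=H^\bullet(M;\cO).
\]
So restriction from $\frU_{N+1}$ to $\frU_N$ preserves the cohomology of each
$\Sym^rT$, and hence of each $\dif^s_{\le r}$. Cohomology on $\frU_N$
commutes with filtered unions, so the same holds for $\Sym T$ and $\dif^s$.
The cohomology of all these sheaves on $\frB$ is therefore computed on
$\frU_g$, and the lemma follows.
\end{proof}

\section{Commutativity to all orders}\label{comm}

We now prove Theorem~\ref{quantum}, together with its refinement.

\begin{theorem}\label{ainfty}
There is a quasi-isomorphism of dg algebras
\[
\Psi:\Omega^\bullet[\Op]\xrightarrow{\ \sim\ }\REnd(\dif^s)
\]
which induces $a\mapsto a$ and $da\mapsto\delta a$ on cohomology, for
$a\in R$. Consequently, the isomorphism of Theorem~\ref{quantum} lifts to an
$A_\infty$ isomorphism, and both sides are $A_\infty$-isomorphic to a
strictly skew-commutative algebra.
\end{theorem}

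In an abelian category, the thick closure of an object means its closure
under kernels, cokernels and extensions.

\begin{corollary}\label{categories}
\begin{enumerate}
\item The thick closure of $\dif^s$ among $\dif^s$-modules on $\frB$ is
equivalent to the category $\on{Coh}_\Op$ of coherent sheaves on $\Loc$
supported set-theoretically on $\Op$.
\item The bounded derived categories of these are equivalent to the thick
closures of $\dif^s$ and $\cO_\Op$ in the respective derived categories.
\end{enumerate}
\end{corollary}

We first describe $\delta$ locally, as in \cite{ftlocal}. Given
$\zeta\in\frZ$, choose a lift $\tilde\zeta\in\cU_\vep$. Since $\zeta$ is
central, the formula
\[
[\tilde u,\tilde\zeta]=\vep\,\theta_\zeta(u),\qquad
\tilde u\in\cU_\vep\text{ any lift of }u\in\cU,
\]
defines a continuous derivation $\theta_\zeta$ of $\cU$. The maps
$\underline W\to\Delta W$ give natural homomorphisms
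$H^\bullet(G[[z]];W)\to H^\bullet(\frB;\Delta W)$. They commute with
connecting maps whenever $\Delta$ preserves the exact sequence in question.

\begin{lemma}\label{cocycle}
If $\zeta$ maps to $a\in R$, then $\delta a$ is the image of the class in
$H^1(G[[z]];\bV)$ with Lie algebra cocycle
$\eta\mapsto\theta_\zeta(\eta)v_0$. The map $\delta$ is a derivation.
\end{lemma}

\begin{proof}
The sequence \eqref{bockstein} comes from $0\to\bV\to\bV_\vep\to\bV\to0$, and
$a$ comes from the invariant vector $\zeta v_0$. For $\eta\in\frg[[z]]$, its
lift $\tilde\zeta v_0$ satisfies
$\eta\tilde\zeta v_0=[\eta,\tilde\zeta]v_0=\vep\,\theta_\zeta(\eta)v_0$. This
proves the first claim. The second follows, since
$\theta_{\zeta\zeta'}=\zeta\theta_{\zeta'}+\zeta'\theta_\zeta$ when the
product is lifted to the product of the lifts.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ainfty} and \ref{quantum}]
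Choose $\zeta_i\in\frZ$ mapping to $x_i$, and put
$\theta_i=\theta_{\zeta_i}$. Each $\exp(s_i\theta_i)$ is an algebra
automorphism of $\cU[[s_1,\dots,s_n]]$, and so is their composite
\[
\alpha=\exp(s_1\theta_1)\circ\cdots\circ\exp(s_n\theta_n).
\]
The $\theta_i$ need not commute for this. With $P^\bullet$ as in
\S\ref{derham}, consider the complex
\[
Q^\bullet=\bV\otimes P^\bullet,\qquad
u*(v\otimes f)=\alpha(u)\big|_{s_i=\partial/\partial y_i}(v\otimes f).
\]
The sum defining $*$ is finite, because $f$ is a polynomial form. Thus $*$ is
an action of $\cU$, which is smooth because the $\theta_i$ are continuous. It
commutes with the de Rham differential. By the Poincar\'e lemma, $Q^\bullet$
is a resolution of $\bV=\bV\otimes1$.

Each $Q^j$ is filtered by degree in $y$, and the quotients are finite sums of
copies of $\bV$. It follows that $Q^j$ is Harish-Chandra. Indeed, a vector
killed by $z^r\frg[[z]]$ generates a module over the Noetherian algebra
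$U(\frg[z]/z^r)$. The induced filtration on this module is finite, with
finitely generated quotients embedded in sums of copies of $\bV$. So the
module is finite-dimensional, with composition factors coming from $G$, and
the action integrates. The same filtration shows that $\underline Q^j$ has no
higher $\frg_{\rm out}$-homology. Therefore $\Delta Q^\bullet$ is a
resolution of $\dif^s$.

Now let $x_i$ act on $Q^\bullet$ by $\zeta_i\otimes1$, using the
\emph{original} action on $\bV$, and let $dx_i$ act by $1\otimes dy_i\wedge$.
These operators commute with all of $\cU\otimes\bC[\partial/\partial y]$,
and hence with $*$. They skew-commute with one another and with the
differential. So $\Omega^\bullet[\Op]=R\otimes\bigwedge(dx)$ acts strictly on
$Q^\bullet$, and we obtain a map of dg algebras
\[
\Psi:\Omega^\bullet[\Op]\to\on{End}^\bullet(\Delta Q^\bullet)\to
\REnd(\Delta Q^\bullet)\simeq\REnd(\dif^s).
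\]

On cohomology, $\Psi(x_i)=x_i$ by construction. Since
$v\otimes dy_i=d(v\otimes y_i)$, the class $\Psi(dx_i)$ is that of the
extension obtained by applying $\Delta$ to
\[
0\to\bV\to\bV\oplus\bV y_i\to\bV\to0 ,
\]
up to a universal sign which we absorb into the action of $dx_i$. In this
extension, $\eta*(v_0y_i)=\theta_i(\eta)v_0$ for $\eta\in\frg[[z]]$. So
$\Psi(dx_i)=\delta x_i$ by Lemma~\ref{cocycle}. As $\delta$ is a derivation,
$\Psi(da)=\delta a$ for all $a\in R$. In particular, the map on cohomology is
independent of all choices.

By Proposition~\ref{symbols}, this map is filtered, with associated graded
$\Phi_{k_0}$. By Theorem~\ref{classical}, it is a filtered isomorphism.
Combining $\Psi$ with \eqref{operext}, for the Killing form, gives the
canonical isomorphism of Theorem~\ref{quantum} and its $A_\infty$ lift.

Finally, replace $k_0$ by $k$. On the $j$th simple factor, the symplectic
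form of $\Loc$ is divided by $c_j$, so the map from $\Omega^1[\Op]$ to the
normal module is multiplied by $c_j$. The same factor turns $\xi$ into
$\xi_k$. So the associated graded map becomes $\Phi_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{categories}]
By Theorem~\ref{ainfty} and \eqref{operext}, the thick closures of $\cO_\Op$
and $\dif^s$ in the derived categories are both equivalent to the category of
perfect $\Omega^\bullet[\Op]$-modules. Call the resulting equivalence
$\mathbf F$. Since $\Op$ is smooth and affine, its source is
$D^b(\on{Coh}_\Op)$.

Both dg maps restrict to the given actions of $R$. Using a finite free
resolution, we see that $\mathbf F$ sends a finite $R$-module $W$ to
$\dif^s\otimes^{\mathbf L}_RW$. By flatness, this is a single
$\dif^s$-module. Every object of $\on{Coh}_\Op$ is a finite iterated
extension of such $W$, so $\mathbf F$ is $t$-exact. Being fully faithful, it
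identifies $\on{Coh}_\Op$ with a full subcategory closed under kernels,
cokernels and extensions. This subcategory is generated by $\dif^s$. Both
statements follow.
\end{proof}

\end{document}
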